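# A short proof of the almost sure invariance principle for the drift of geodesics in hyperbolic covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astudillo Hernandez and Stadlbauer proved an almost sure invariance principle for the drift of the geodesic flow on a Galois cover, with hyperbolic deck group, of a convex-cocompact CAT(−1) quotient. We give a short proof that uses no symbolic coding, transfer operators or Martin boundaries. A typical geodesic follows a random walk with independent steps, and distance is almost additive along this walk. The quadratic variation of an almost additive process is again almost additive, so the Skorokhod embedding finishes the argument. The proof also removes a strong hyperbolicity assumption from their theorem.

## 1. The theorem

Let $X$ be a proper CAT(−1) space and $\Gamma$ a discrete group of isometries, with limit set $\Lambda$ and critical exponent $\delta$. Let $\mathcal G_\Gamma$ be the space of parametrized geodesic lines with both endpoints in $\Lambda$. Assume that $\Gamma$ is convex-cocompact, that is, $\mathcal G_\Gamma/\Gamma$ is compact.

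Let $N$ be a normal subgroup of $\Gamma$, and put $G=\Gamma/N$ and $Y=X/N$. The Bowen–Margulis–Sullivan (BMS) measure lifts to $\mathcal G_\Gamma/N$. For $v\in\mathcal G_\Gamma/N$, write $v(s)\in Y$ for its position at time $s$. These positions form the *core* of $Y$. Using the same letters for points of $Y$ and their lifts, put
$$
d_Y(x,y)=\min_{a\in N}d(x,ay),\qquad d_Y^*(x,y)=-\log\sum_{a\in N}e^{-\delta d(x,ay)}.
$$

Fix $\mathbf o\in Y$. The orbit map $G\to Y$ is a quasi-isometric embedding whose image is at finite Hausdorff distance from the core. When $G$ is hyperbolic, a ray in $Y$ *ends at* $z\in\partial G$ if it is at finite Hausdorff distance from the image of a word-geodesic ray to $z$.

**Theorem 1.** *Suppose that $G$ is non-elementary word-hyperbolic and $N$ is infinite.*

**(a)** *There is a Borel map $\pi:\mathcal G_\Gamma/N\to\partial G$, not almost everywhere equal to a continuous map, such that for BMS-almost every $v$ and every geodesic ray $\mathfrak g$ from $\mathbf o$ to $\pi(v)$,*
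$$d_Y\big(v(s),\mathfrak g([0,\infty))\big)=O(\log s).$$

**(b)** *Let $\mathsf d$ be either $d_Y^*$ or $d_Y$. There are $\mathfrak m,\sigma>0$, depending on this choice, with the following property. If the law of $v$ is absolutely continuous with respect to the BMS measure, then on an extension of the probability space there is a standard Brownian motion $B$ such that, almost surely, for all $\lambda>1/4$,*
$$\mathsf d(\mathbf o,v(s))=\mathfrak ms+\sigma B_s+o(s^\lambda).$$

**(c)** *There are $c,C>0$ with $c\,d_Y-C\le d_Y^*\le\delta\, d_Y$ on the core.*

The hypothesis on $N$ is necessary. If $N$ is finite, then $d_Y(\mathbf o,v(s))=s+O(1)$ and $d^*_Y(\mathbf o,v(s))=\delta s+O(1)$.

### Previous results

Theorem 1 is the main theorem of Astudillo Hernandez and Stadlbauer [AS, Theorems 1 and 5.1], except that they obtain (b) for $d_Y$ only when the core is strongly hyperbolic. Their Theorem 5.1 assumes that the flow on the cover is topologically transitive, which forces $N$ to be infinite.

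Theirs is the only earlier proof I know. It combines:

- the Markov coding of CAT(−1) geodesic flows [CLT];
- Kesten's criterion for group extensions of shifts [St];
- the Martin boundary and the Ancona and Gouëzel–Lalley inequalities for such extensions [BS];
- a new Ruelle theorem for skew products that contract on average;
- Gouëzel's vector-valued invariance principle [Go].

For random walks with independent steps on hyperbolic groups, central limit theorems [Bj, BQ, MS] and logarithmic tracking [Si, MT] were known earlier. A central limit theorem for another Markov process on hyperbolic covers is proved in [BG].

### What is new

The proof below uses none of the five ingredients just listed. It needs only the standard facts of Section 2. It treats $d_Y$ and $d_Y^*$ together, and so proves (b) for $d_Y$ without strong hyperbolicity. The intermediate theorems of [AS] on skew products are bypassed, not reproved.

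Several ideas are borrowed. Making a conformal measure stationary by successive subtraction is due to Connell and Muchnik [CM], and Li obtained an exponential moment in real hyperbolic space [LNP, Theorem A.1]. Lemma 2 gives a short proof in the CAT(−1) setting. Almost additivity and dyadic decomposition are the approach of Mathieu and Sisto to the central limit theorem [MS]. To reach an almost sure statement, we apply this decomposition a second time, to the quadratic variation, and then use Strassen's embedding method.

## 2. Notation and standard facts

The constants $c,C>0$ may change from line to line. Put $|x|=d(\mathbf o,x)$, and let $(x|y)$ be the Gromov product at $\mathbf o$. Let $x_s$ be the point at distance $s$ from $\mathbf o$ on the geodesic to $x\in X\cup\partial X$. In metric expressions in $X$ we write $\gamma$ for $\gamma\mathbf o$.

We regard elements of $G$ as cosets in $\Gamma$. Fix a word metric $d_G$ on $G$, with word length $|\cdot|_G$. Functions on $G$ are also regarded as functions on $\Gamma$.

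**(F1) The visual metric** [NS]. The Gromov product extends continuously to $X\cup\partial X$, where $\rho(x,y)=e^{-(x|y)}$ satisfies the triangle inequality. Hence $(x|z)\ge\min\{(x|y),(y|z)\}-\log2$. Taking $z=y_s$ gives, for $x\in X$,
$$
d(x,y_s)\le |x|+s-2\min\{s,(x|y)\}+2. \tag{1}
$$

**(F2) Convex cocompactness** [Bo]. For large $A$, the lines of $\mathcal G_\Gamma$ and the geodesics from $\mathbf o$ to $\Gamma\mathbf o\cup\Lambda$ lie within $A$ of $\Gamma\mathbf o$. The orbit map of $\Gamma$ is a quasi-isometric embedding. Thus $|\gamma|_G\le C(1+|\gamma|)$, and every coset $g$ contains some $\gamma$ with $|\gamma|\le C|g|_G$.

**(F3) Patterson–Sullivan measure** [Bo, Co]. We have $\delta>0$ and $\#\{\gamma:|\gamma|\le r\}\le Ce^{\delta r}$. The Patterson–Sullivan probability measure $\nu$ has support $\Lambda$, is $\Gamma$-ergodic, and satisfies
$$
\frac{d\gamma\nu}{d\nu}(\xi)=e^{-\delta|\gamma|}\rho(\gamma,\xi)^{-2\delta}. \tag{2}
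$$
A $\rho$-ball of radius $r$ has measure at most $Cr^\delta$. Therefore
$$
\nu\{\xi:(x|\xi)\ge r\}\le Ce^{-\delta r}\qquad(x\in X). \tag{3}
$$
The *shadow* of $\gamma$ is the set of $\xi$ whose ray from $\mathbf o$ passes within $A$ of $\gamma\mathbf o$. For large $A$, it has measure at least $ce^{-\delta|\gamma|}$. In the coordinates $(\xi,\eta,t)$ given by the endpoints and time, the BMS measure on $\mathcal G_\Gamma$ is $\rho(\xi,\eta)^{-2\delta}d\nu(\xi)\,d\nu(\eta)\,dt$.

**(F4) Paths in a geodesic hyperbolic space** [BH, III.H.1.6–1.7].

1. A path of length $L$ passes within $C\log(2+L)$ of every point of a geodesic joining its endpoints.
2. For $r\ge1$, a $(K,r)$-quasigeodesic lies within $C(K)r$ of a geodesic joining its endpoints. This is the Morse lemma, applied after dividing the metric and the parameter by $r$.

**(F5) Kesten's theorem** [Ke]. On a countable non-amenable group, the operator $P$ of convolution by a probability measure of full support has norm less than $1$ on $\ell^2$. For non-symmetric measures, apply the symmetric case to $P^*P$.

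**(F6) Burkholder's inequality** [HH, Theorem 2.10]. For martingale differences $d_i$ and $p\ge2$, the $L^p$ norms of $\sum d_i$ and $(\sum d_i^2)^{1/2}$ are comparable, with constants depending only on $p$. In particular, $\|\sum d_i\|_p\le C_p(\sum\|d_i\|_p^2)^{1/2}$.

**(F7) Skorokhod embedding** [HH, Theorem A.1]. Let $M_n=\sum_{i\le n}d_i$ be a centered square-integrable martingale. On an extension of the probability space, $M_n=W(T_n)$ for a standard Brownian motion $W$ and times $0=T_0\le T_1\le\cdots$. The variables $T_n-T_{n-1}-d_n^2$ are martingale differences, and $\|T_n-T_{n-1}\|_p\le C_p\|d_n\|_{2p}^2$.

All our random objects take values in standard Borel spaces, so couplings with a common marginal can be glued.

## 3. A random walk that follows a typical geodesic

**Lemma 2.** *There is a probability measure $\mu$ on $\Gamma$, positive at every element, such that $\sum_\gamma\mu(\gamma)\gamma\nu=\nu$ and $\sum_\gamma\mu(\gamma)e^{\varepsilon|\gamma|}<\infty$ for some $\varepsilon>0$.*

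*Proof.* Put $\Omega=\Gamma\mathbf o\cup\Lambda$. For $t\ge1$, call $\varphi:\Omega\to(0,\infty)$ *$(t,a)$-regular* if
$$\varphi(x)\le(1+t\rho(x,y))^a\,\varphi(y)\qquad\text{for all }x,y\in\Omega.$$
Positive linear combinations preserve this property. The exponents $a$ add under products and quotients.

Let $b=\max\{63,2^{1+2/\delta}\}$, and enlarge $A$ so that $2A\ge\log b$. Put
$$
\Gamma_t=\{\gamma:\log t-2A\le|\gamma|\le\log t\},\qquad u_\gamma(x)=(t\rho(\gamma,x))^{-2\delta}\quad(\gamma\in\Gamma_t).
$$
Since $t\rho(\gamma,x)\ge te^{-|\gamma|}\ge1$, the triangle inequality shows that $u_\gamma$ is $(t,2\delta)$-regular.

Given a $(t,\delta/2)$-regular $\varphi$, let $\psi=\kappa\sum_{\gamma\in\Gamma_t}\varphi(\gamma)u_\gamma$. We claim that, for suitable $\kappa,c>0$ independent of $t$ and $\varphi$:

1. $\psi\le\varphi/2$ on $\Omega$;
2. $\psi\ge c\varphi$ on $\Lambda$;
3. $\varphi-\psi$ is $(bt,\delta/2)$-regular.

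For the first claim, fix $x\in\Omega$ and $k\ge1$, and put $s=\max\{\log t-k,0\}$. If $\gamma\in\Gamma_t$ and $t\rho(\gamma,x)\le e^k$, then $(\gamma|x)\ge s$, so $d(\gamma,x_s)\le k+2$ by (1). By (F2) and (F3), there are at most $Ce^{\delta k}$ such $\gamma$. Also $\varphi(\gamma)\le(2t\rho(\gamma,x))^{\delta/2}\varphi(x)$. Hence, for small $\kappa$,
$$
\frac{\psi(x)}{\varphi(x)}\le C\kappa\sum_{\gamma\in\Gamma_t}(t\rho(\gamma,x))^{-3\delta/2}\le C\kappa\sum_{k\ge1}e^{\delta k}e^{-3\delta k/2}\le\frac12 .
$$

For the second, let $\xi\in\Lambda$. Choose $\gamma$ within $A$ of $\xi_{\log t-A}$, or take $\gamma=e$ if $\log t\le A$. Then $\gamma\in\Gamma_t$ and $t\rho(\gamma,\xi)\le e^{2A}$. This one term of $\psi(\xi)$ is at least $c\varphi(\xi)$.

For the third, note that $w=\psi/\varphi$ is $(t,5\delta/2)$-regular. So is $1-w$, because $w(1-w)$ increases with $w$ on $[0,1/2]$. Also $1/2\le1-w\le1$. With $z=t\rho(x,y)$, we get
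$$
\frac{(\varphi-\psi)(x)}{(\varphi-\psi)(y)}\le\min\big\{(1+z)^{3\delta},\ 2(1+z)^{\delta/2}\big\}\le(1+bz)^{\delta/2}.
$$
Here we used $(1+z)^6\le1+63z$ for $z\le1$, and $1+z\le2z$ for $z\ge1$.

Now start from $\varphi_0=1$ and iterate, with $t=b^n$ at step $n$ and $\varphi_{n+1}=\varphi_n-\psi_n$. On $\Lambda$ we have $\psi_n\le\varphi_n\le(1-c)^n$, so $\sum_n\psi_n=1$ there. By (2),
$$\psi_n\nu=\sum_{\gamma\in\Gamma_{b^n}}\mu_n(\gamma)\,\gamma\nu,$$
where the weights $\mu_n(\gamma)$ are positive and have total mass at most $(1-c)^n$. The sets $\Gamma_{b^n}$ cover $\Gamma$, and $|\gamma|\le n\log b$ on $\Gamma_{b^n}$. So $\mu=\sum_n\mu_n$ has the required properties. ∎

Let $\omega_1,\omega_2,\dots$ be independent with law $\mu$. Put $Z_n=\omega_1\cdots\omega_n$ and $Z_{i,j}=Z_i^{-1}Z_j$. For a large constant $K$, all $n,r\ge0$ and all $g\in G$,
$$
\mathbb P\big(|\omega_1|+\dots+|\omega_n|>Kn+r\big)\le e^{-cr},\qquad
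\mathbb P\big(d_G(Z_n,g)\le n/K\big)\le Ce^{-cn}. \tag{4}
$$
The first bound is the exponential Markov inequality. For the second, $G$ is non-amenable, so $\mathbb P(Z_n\in g)\le e^{-cn}$ by (F5), and balls in $G$ grow at most exponentially. In particular, $|Z_n|\to\infty$ almost surely.

Let $\eta$ have law $\nu$ and be independent of the steps. By Lemma 2, the laws of $(Z_n\eta,\omega_1,\dots,\omega_n)$ are consistent as $n$ varies. Kolmogorov's extension theorem therefore gives a random point $\xi$ such that, for every $n\ge0$, *$Z_n^{-1}\xi$ has law $\nu$ and is independent of $Z_n$*. In particular, $\xi$ has law $\nu$.

Put $V_n=d(Z_n,\xi_{|Z_n|})+|\omega_{n+1}|$. By (1),
$$d(Z_n,\xi_{|Z_n|})\le2\big(|Z_n|-(Z_n|\xi)\big)+2=2(Z_n^{-1}\,|\,Z_n^{-1}\xi)+2.$$
Let $\tau(s)$ be the least $n$ with $|Z_{n+1}|>s$. From (3) and the exponential moment we obtain
$$
\mathbb P(V_n>r)\le Ce^{-cr},\qquad d(Z_{\tau(s)},\xi_s)\le V_{\tau(s)}. \tag{5}
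$$

## 4. Distance is almost additive

We first show that long arcs contribute little to $d_Y^*$. This is a uniform form of the known growth gap for non-amenable covers; see [St, CDST]. The walk gives it directly.

**Lemma 3.** *For all $g\in G$ and $r\ge0$,*
$$\sum_{\gamma\in g,\ |\gamma|\ge r}(1+|\gamma|)e^{-\delta|\gamma|}\le Ce^{-cr}.$$

*Proof.* Let $E=\{\gamma\in g:s\le|\gamma|<s+1\}$. If $\xi$ lies in the shadow of some $\gamma\in E$, then $d(\gamma,\xi_s)\le2A+1$. So these shadows overlap boundedly. By (5), when $\xi$ lies in their union we have $d_G(Z_{\tau(s)},g)\le C_1(1+V_{\tau(s)})$ for a fixed $C_1$.

Put $n_0=\lfloor s/(2K)\rfloor$. By (F3), $\sum_{\gamma\in E}e^{-\delta|\gamma|}$ is at most a constant times
$$
\mathbb P(\tau(s)<n_0)+\sum_{n\ge n_0}\Big[\mathbb P\big(C_1(1+V_n)>n/K\big)+\mathbb P\big(d_G(Z_n,g)\le n/K\big)\Big].
$$
This is at most $Ce^{-cs}$ by (4) and (5). Multiply by $s+2$ and sum over $s=r,r+1,\dots$. ∎

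Thus $d_Y^*$ is finite. As functions on $X\times X$, both $d_Y$ and $d_Y^*$ are Lipschitz in each variable. Both are invariant under the diagonal action of $\Gamma$, since $N$ is normal.

Put $D(g)=\mathsf d(\mathbf o,g\mathbf o)$. In the two cases,
$$
D(g)=\min_{\gamma\in g}|\gamma|\qquad\text{or}\qquad D(g)=-\log\Pi(g),\quad\text{where }\ \Pi(g)=\sum_{\gamma\in g}e^{-\delta|\gamma|}.
$$
Lemma 3 with $r=\min_{\gamma\in g}|\gamma|$ gives $d_Y^*\ge c\,d_Y-C$ on the orbit, and hence on the core. The inequality $d_Y^*\le\delta d_Y$ is immediate. This proves **Theorem 1(c)**. By (F2), in both cases,
$$
c|g|_G-C\le D(g)\le C|g|_G. \tag{6}
$$

The next lemma replaces the Ancona inequalities. It is easy because we allow a logarithmic loss.

**Lemma 4.** *For $g,h\in G$, put $r=|g|_G+|h|_G-|gh|_G+\log(2+|gh|_G)$. Then*
$$|D(g)+D(h)-D(gh)|\le Cr.$$

*Proof.* Let $L=C_2(1+|gh|_G)$, with $C_2$ a large constant. The coset $gh$ contains an element of length at most $C|gh|_G\le L$. So $\Pi(gh)\ge e^{-C|gh|_G}$, and Lemma 3 gives
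$$
\sum_{\gamma\in gh,\ |\gamma|>L}(1+|\gamma|)e^{-\delta|\gamma|}\le\tfrac12\Pi(gh). \tag{7}
$$

We claim that every $\gamma\in gh$ with $|\gamma|\le L$ can be written as
$$
\gamma=\alpha\beta,\qquad\alpha\in g,\quad\beta\in h,\quad|\alpha|+|\beta|\le|\gamma|+Cr. \tag{8}
$$
To see this, follow $[\mathbf o,\gamma\mathbf o]$ in steps of length at most one. Choose orbit points $e=\gamma_0,\dots,\gamma_k=\gamma$ within $A$ of the points visited, with $k\le L+1$. Their images in $G$ lie, with bounded gaps, on a path of length at most $CL$ from $e$ to $gh$.

By hyperbolicity, $g$ is within $\frac12(|g|_G+|h|_G-|gh|_G)+C$ of a word geodesic from $e$ to $gh$. So (F4) gives an $i$ with $d_G(\gamma_i,g)\le Cr$, and (F2) gives $\alpha\in g$ with $d(\alpha,\gamma_i)\le Cr$. Thus $\alpha\mathbf o$ is within $Cr$ of $[\mathbf o,\gamma\mathbf o]$, which proves (8).

For $d_Y$, apply (8) to a shortest element of $gh$. The opposite inequality is the triangle inequality.

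For $d_Y^*$, the pair $(\alpha,\beta)$ determines $\gamma$. So (7) and (8) give $\Pi(gh)\le2e^{Cr}\Pi(g)\Pi(h)$.

For the opposite inequality, fix $\gamma$. If $|\alpha|+|\alpha^{-1}\gamma|\le|\gamma|+2k$, then (1) with $s=(\alpha|\gamma)$ puts $\alpha\mathbf o$ within $k+2$ of $[\mathbf o,\gamma\mathbf o]$. There are at most $C(1+|\gamma|)e^{\delta k}$ such $\alpha$. Since $\sum_ke^{\delta k}e^{-2\delta k}<\infty$, we get
$$
\Pi(g)\Pi(h)\le\sum_{\gamma\in gh}\sum_{\alpha\in\Gamma}e^{-\delta(|\alpha|+|\alpha^{-1}\gamma|)}\le C\sum_{\gamma\in gh}(1+|\gamma|)e^{-\delta|\gamma|}\le CL\,\Pi(gh),
$$
where the last step uses (7). Take logarithms. ∎

We now apply this along the walk. Let $R_n$ be the least $r\ge1$ such that
$$|Z_{i,j}|\le K(j-i)+r\quad\text{and}\quad|Z_{i,j}|_G\ge(j-i)/K-r\qquad\text{for all }0\le i<j\le n.$$
The second condition can fail only if $j-i>Kr$. So (4) gives
$$
\mathbb P(R_n>r)\le Cn^2e^{-cr}. \tag{9}
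$$
Since $|\gamma|_G\le C(1+|\gamma|)$, the sequence $Z_0,\dots,Z_n$ is a $(C,CR_n)$-quasigeodesic both in $X$ and in $G$. By (F4), for $0<j<n$,
$$
|Z_j|+|Z_{j,n}|-|Z_n|\le CR_n,\qquad|Z_j|_G+|Z_{j,n}|_G-|Z_n|_G\le CR_n. \tag{10}
$$
Also $|Z_n|_G\le C(n+R_n)$. Combining (9), (10) and Lemma 4 gives the estimate we need: for $f=|\cdot|$ or $f=D$, and all $p<\infty$,
$$
\|f(Z_n)-f(Z_j)-f(Z_{j,n})\|_p\le C_p\log n\qquad(0<j<n). \tag{11}
$$

## 5. Almost additive processes and Brownian motion

This section uses only that the $\omega_i$ are independent and identically distributed.

Write $U\prec n^a$ if $\|U\|_p\le C_{p,\varepsilon}n^{a+\varepsilon}$ for all $p<\infty$ and $\varepsilon>0$, uniformly in $n$ and any other indices. By Markov's inequality and Borel–Cantelli, $U_n\prec n^a$ implies that almost surely $U_n=O(n^{a+\varepsilon})$ for every $\varepsilon>0$.

A *block process* is a family $H(i,j)=h_{j-i}(\omega_{i+1},\dots,\omega_j)$, $0\le i<j$, of real random variables with all moments finite. We set $H(i,i)=0$. Its *defects* are the variables $H(0,n)-H(0,j)-H(j,n)$ for $0\le j\le n$. Such processes are called defective adapted cocycles in [MS].

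**Lemma 5.** *Suppose the defects of $H$ are $\prec n^a$, where $0\le a\le\frac12$. Then, for some $\ell\in\mathbb R$,*
$$H(0,n)-\mathbb EH(0,n)\prec n^{1/2},\qquad\mathbb EH(0,n)-\ell n\prec n^a.$$

*Proof.* Bisect $[0,n]$ at integer points, as evenly as possible, until only unit intervals remain. This writes $H(0,n)$ as $\sum_iH(i-1,i)$ plus one shifted defect for each bisection.

At level $k$, where $2^k<n$, at most $2^k$ intervals are bisected, each of length at most $2n2^{-k}$. Their defects depend on disjoint sets of steps, so they are independent. By (F6), their centered sum has $L^p$ norm at most
$$C2^{k/2}(n2^{-k})^{1/2+\varepsilon}\le Cn^{1/2+\varepsilon}.$$
The same bound holds for the centered sum over unit intervals. There are $O(\log n)$ levels, which proves the first assertion.

Put $e_n=\mathbb EH(0,n)$ and fix $\beta\in(a,1)$. Bisect $[0,qn]$ in the same way into $q$ blocks of length $n$. This gives
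$$|e_{qn}-qe_n|\le C\sum_{2^k<q}2^k(qn2^{-k})^\beta\le Cqn^\beta,$$
so $|e_{qn}/(qn)-e_n/n|\le Cn^{\beta-1}$. Exchanging $q$ and $n$ shows that $e_n/n$ is Cauchy. Call its limit $\ell$. Letting $q\to\infty$ gives $|e_n-\ell n|\le Cn^\beta$. ∎

**Proposition 6.** *Suppose the defects of $H$ are $\prec1$, and let $\ell$ be as in Lemma 5. Then $\theta=\lim\operatorname{Var}H(0,n)/n$ exists. On an extension of the probability space there are a standard Brownian motion $W$ and times $T_n$ such that, almost surely, for every $\varepsilon>0$,*
$$H(0,n)=\ell n+W(T_n)+O(n^\varepsilon),\qquad T_n=\theta n+O(n^{1/2+\varepsilon}).$$

*Proof.* Put $F=H-\mathbb EH$. Its defects are $\prec1$, and $F(0,n)\prec n^{1/2}$ by Lemma 5.

*The quadratic variation.* Let $\mathbb E_i$ denote conditional expectation given $\omega_1,\dots,\omega_i$. For a centered function $U$ of finitely many steps, put
$$S(U)=\Big(\sum_i(\mathbb E_iU-\mathbb E_{i-1}U)^2\Big)^{1/2}.$$
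The triangle inequality in $\ell^2$ gives $|S(U)^2-S(U')^2|\le S(U-U')\,(S(U)+S(U'))$. By (F6) and Hölder's inequality,
$$
U\prec n^{1/2}\ \text{ and }\ U-U'\prec1\quad\Longrightarrow\quad S(U)^2-S(U')^2\prec n^{1/2}. \tag{12}
$$

The family $Q(i,j)=S(F(i,j))^2$ is again a block process. The martingale differences of $F(0,j)$ and $F(j,n)$ are supported on disjoint sets of indices, so
$$S\big(F(0,j)+F(j,n)\big)^2=Q(0,j)+Q(j,n).$$
By (12), the defects of $Q$ are $\prec n^{1/2}$. Also $\mathbb EQ(0,n)=\operatorname{Var}H(0,n)$. Lemma 5, applied now to $Q$, shows that $\theta$ exists and
$$
Q(0,n)-\theta n\prec n^{1/2}. \tag{13}
$$

*The martingale.* Define
$$M_n=\mathbb E_n\Big[F(0,1)+\sum_{j=1}^kF(2^{j-1},2^j)\Big]\qquad\text{for any }k\text{ with }2^k\ge n.$$
This does not depend on $k$, because later blocks are centered and independent of the first $n$ steps. So $M_n$ is a centered martingale.

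Take $k$ minimal. The bracket differs from $F(0,n)+F(n,2^k)$ by a signed sum of at most $k+1$ defects, of intervals of length at most $2n$. Applying $\mathbb E_n$ gives
$$M_n-F(0,n)\prec1.$$
Since $F(0,n)-F(0,n-1)$ is $F(n-1,n)$ plus a defect, the increments $d_n=M_n-M_{n-1}$ satisfy $d_n\prec1$. By (12) and (13),
$$\sum_{i\le n}d_i^2-\theta n=S(M_n)^2-\theta n\prec n^{1/2}.$$

*The embedding.* Write $M_n=W(T_n)$ as in (F7). The martingale differences $T_n-T_{n-1}-d_n^2$ are $\prec1$, so $T_n-\sum_{i\le n}d_i^2\prec n^{1/2}$ by (F6). Hence $T_n-\theta n\prec n^{1/2}$. Finally, $H(0,n)-\ell n-M_n\prec1$ by the second assertion of Lemma 5. ∎

## 6. Proof of Theorem 1(b)

### The invariance principle for $\xi$

By (11), Lemma 5 applies with $a=0$ to $|Z_{i,j}|$ and to $D(Z_{i,j})$. Let $\ell$ and $\ell_D$ be the resulting constants. Both are positive, by (4), (6) and (F2). Put
$$\mathfrak m=\ell_D/\ell,\qquad f(\gamma)=D(\gamma)-\mathfrak m|\gamma|.$$
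Then $\mathbb Ef(Z_n)/n\to0$. Apply Proposition 6 to $f(Z_{i,j})$, obtaining $\theta$, $W$ and $T_n$.

The following estimates hold almost surely, for every $\varepsilon>0$. By Lemma 5, $|Z_n|=\ell n+O(n^{1/2+\varepsilon})$. Hence $\tau(s)=s/\ell+O(s^{1/2+\varepsilon})$, and
$$T_{\tau(s)}=\sigma^2s+O(s^{1/2+\varepsilon}),\qquad\text{where }\sigma=\sqrt{\theta/\ell}.$$
By (5) and Borel–Cantelli,
$$
d(Z_{\tau(s)},\xi_s)=O(\log s). \tag{14}
$$
Gaussian tail bounds and Borel–Cantelli give the usual estimate $|W(t)-W(u)|=O\big((1+|t-u|)^{1/2}\log(2+t+u)\big)$, uniformly in $t,u\ge0$. Since $\mathsf d$ is Lipschitz,
$$
\begin{aligned}
\mathsf d(\mathbf o,\xi_s)-\mathfrak ms&=f(Z_{\tau(s)})+O(\log s)\\
&=W(T_{\tau(s)})+O(s^\varepsilon)\\
&=W(\sigma^2s)+O(s^{1/4+\varepsilon}).
\end{aligned}\tag{15}
$$
Once we know that $\sigma>0$, we may take $B_s=\sigma^{-1}W(\sigma^2s)$.

### The variance is positive

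Replacing a trivial step by an element of $N$ does not change $D(Z_n)$. We show that it can change the mean of $|Z_n|$ by a definite amount.

For $x\in X$, the product $(x|\xi_s)$ increases with $s$. So $(x|Z_k)\le(x|\xi)+V_k$, and (3) and (5) give $\mathbb E(x|Z_k)\le C$ for all $x$ and $k$.

Fix $1\le i\le n$, and put $U=Z_{i-1}$ and $U'=Z_{i,n}$. For $a\in\Gamma$ we have
$$|UaU'|=|Ua|+|U'|-2\big((Ua)^{-1}\,|\,U'\big),\qquad|Ua|=|U|+|a|-2(U^{-1}|a).$$
Since $U$ and $U'$ are independent and $|UU'|\le|U|+|U'|$,
$$
\mathbb E\big(|UaU'|-|UU'|\big)\ge\mathbb E\big(|a|-2(U^{-1}|a)\big)-C. \tag{16}
$$

Since $N$ is infinite, there are $b_k\in N$ with $b_k\mathbf o\to\eta\in\Lambda$. Since $\Gamma$ is non-elementary, there are $h_1,h_2,h_3\in\Gamma$ for which the points $h_j\eta$ are distinct. Put $a_j=h_jb_kh_j^{-1}\in N$. As $k\to\infty$, we have $|a_j|=|b_k|+O(1)$ and $a_j\mathbf o\to h_j\eta$. So the pairwise Gromov products of $a_1,a_2,a_3$ stay bounded.

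By (F1), for any $x$, at most one of the products $(x|a_j)$ exceeds a fixed constant. That one is at most $|a_j|$. Hence
$$\sum_{j=1}^3\big(|a_j|-2(x|a_j)\big)\ge|b_k|-C.$$
Fix $k$ large. By (16), for every $i$ and $n$ there is a $j$ with $\mathbb E(|Ua_jU'|-|UU'|)\ge1$.

Let $\Phi_i(a)=\mathbb Ef(UaU')$. For this $j$, we have $\Phi_i(e)-\Phi_i(a_j)\ge\mathfrak m$, because $D(Ua_jU')=D(UU')$. The variables $\Phi_i(\omega_i)=\mathbb E[f(Z_n)\mid\omega_i]$, once centered, are projections of $f(Z_n)$ onto mutually orthogonal subspaces of $L^2$. Bessel's inequality gives
$$
\operatorname{Var}f(Z_n)\ge\sum_{i=1}^n\operatorname{Var}\Phi_i(\omega_i)\ge n\,\mathfrak m^2\mu(e)\min_j\mu(a_j).
$$
So $\theta>0$, and hence $\sigma>0$.

### Passing to the given law of $v$

Lift $v$ measurably to $\mathcal G_\Gamma$. By (F3), the forward endpoint $\xi'$ of the lift has a law $\nu'\ll\nu$. We couple $\xi'$ with $\xi$ so that $\xi'\in\Gamma\xi$. This is a simple case of Thorisson's transformation coupling [Th].

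Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Start from $\alpha_0=\nu'$ and $\beta_0=\nu$, and define measures
$$\chi_k=\alpha_{k-1}\wedge\gamma_k\beta_{k-1},\qquad\alpha_k=\alpha_{k-1}-\chi_k,\qquad\beta_k=\beta_{k-1}-\gamma_k^{-1}\chi_k.$$
The decreasing limits $\alpha$ and $\beta$ have equal mass, are absolutely continuous with respect to $\nu$, and satisfy $\alpha\wedge\gamma\beta=0$ for all $\gamma$. By ergodicity they vanish. Now choose $k$ with probability $\chi_k(\Lambda)$, draw $\xi'$ from the normalized $\chi_k$, and set $\xi=\gamma_k^{-1}\xi'$. This is the required coupling. Glue it to the joint laws of $(v,\xi')$ and $(\xi,B)$.

If $\xi'=\gamma\xi$, then the lift of $v(s)$ stays at bounded distance from $\gamma(\xi_s)$ for $s\ge0$. As $\mathsf d$ is $\Gamma$-invariant and Lipschitz,
$$\mathsf d(\mathbf o,v(s))=\mathsf d(\gamma^{-1}\mathbf o,\xi_s)+O(1)=\mathsf d(\mathbf o,\xi_s)+O(1).$$
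So (15) proves (b). ∎

## 7. Proof of Theorem 1(a)

Write $\langle\cdot|\cdot\rangle$ for the Gromov product in $G$ at $e$. By (9), almost surely $R_n=O(\log n)$. So $\langle Z_n|Z_{n+1}\rangle\ge n/(2K)$ for large $n$. Summing a geometric series in a visual metric on $G\cup\partial G$ shows that $Z_n$ converges to some $z\in\partial G$, with $\langle Z_n|z\rangle\ge n/(2K)-C$ for large $n$.

Since $|Z_n|_G=O(n)$, there is an integer $J\ge2$ such that $\langle Z_{Jn}|z\rangle\ge|Z_n|_G$ for large $n$. By (10), $\langle Z_n|Z_{Jn}\rangle\ge|Z_n|_G-O(\log n)$. Hyperbolicity now gives
$$\langle Z_n|z\rangle\ge|Z_n|_G-O(\log n).$$
Thus $Z_n$ is within $O(\log n)$ of any word-geodesic ray to $z$. The orbit map $G\to Y$ is Lipschitz. So by (14), the projection of $\xi_s$ is within $O(\log s)$ of any ray in $Y$ ending at $z$.

For $\zeta\in\Lambda$, choose measurably an orbit point $\gamma_s\mathbf o$ nearest to $\zeta_s$. Let $\pi(\zeta)\in\partial G$ be the limit of the images of $\gamma_s$ in $G$, when this limit exists. Its domain is a $\Gamma$-invariant Borel set, on which $\pi$ is equivariant and hence $N$-invariant. By (14), $\pi(\xi)=z$ almost surely. Extend $\pi$ by a constant on the remaining null set, and define $\pi(v)$ using the forward endpoint of any lift of $v$. Rays in $X$ with the same endpoint stay at bounded distance, so the tracking estimate holds for BMS-almost every $v$.

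Finally, suppose that $\pi$ agrees almost everywhere with a continuous map. By the product structure and full support of the BMS measure, that map depends only on the forward endpoint. It therefore gives a continuous equivariant map $\pi':\Lambda\to\partial G$.

Choose $b_k\in N$ with $b_k\mathbf o\to\eta$ and $b_k^{-1}\mathbf o\to\eta^-$, where $\eta,\eta^-\in\Lambda$. For $\zeta\ne\eta^-$ we have $b_k\zeta\to\eta$, so $\pi'(\zeta)=\pi'(b_k\zeta)\to\pi'(\eta)$. As $\Lambda$ has no isolated points, $\pi'$ is constant. Then $G$ fixes a point of $\partial G$, which is impossible for a non-elementary hyperbolic group. ∎
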